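\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{intro-thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{intro-def}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Jm}{\mathcal{J}}
\newcommand{\Int}{\mathcal{I}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ehr}{Ehr}
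\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}

\title{Polyhedral models for $K$-rings generated by line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monin and Smirnov realized the equivariant $K$-rings of smooth complete toric varieties and of full flag varieties as $K$-rings of linear families of virtual polytopes.

We determine all smooth complete varieties with a torus action that have such a model: they are exactly those whose equivariant $K$-ring is generated by finitely many line bundles. The structure sheaves of finitely many invariant subvarieties with rational singularities and $\chi(\Om)=1$ can be represented simultaneously by single faces. For projective varieties, the ordinary $K$-ring is also the $K$-ring of a family of lattice polytopes that is convex near any prescribed ample class. The proofs rest on a classification of the Ehrhart polynomials of linear families.
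\end{abstract}

\section{Introduction}\label{sec:intro}

We study which algebraic varieties have a $K$-ring that can be recovered from lattice point counts in polytopes. For cohomology, results of this kind begin with A.~Pukhlikov and A.~Khovanskii~\cite{PK92}, who recovered the cohomology ring of a smooth complete toric variety from a volume polynomial. K.~Kaveh~\cite{Kav11} did the same for full flag varieties, and V.~Kiritchenko, E.~Smirnov and V.~Timorin~\cite{KST12} expressed Schubert classes through faces of Gelfand--Zetlin polytopes. Recently L.~Monin and E.~Smirnov~\cite{MS26} carried these results over to equivariant $K$-theory.

Their framework is the following. The group algebra $\Sh(\Lambda)=\Q[\Lambda]$ of a lattice $\Lambda$ acts by shifts on functions on $\Lambda$, and $\Ann(f)$ denotes the annihilator of a function $f$. A \emph{linear family} in $\R^d$ is a homomorphism $\lambda\mapsto P_\lambda$ from $\Lambda$ to the group of virtual lattice polytopes in $\R^d$. Let $T$ be a torus with character lattice $M$, and let $\pi\colon\Z^d\to M$ be a homomorphism. The functions
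\[
\Ehr(P)=|P\cap\Z^d|,\qquad \sigma_\pi(P)=\sum_{x\in P\cap\Z^d}e^{\pi(x)}\in\Z[M]
\]
extend from convex to virtual lattice polytopes.

\begin{intro-def}
Let $X$ be a smooth complete $T$-variety. A \emph{polyhedral model} for $K_0^T(X)$ consists of a homomorphism $\lambda\mapsto\Lm_\lambda$ from a lattice $\Lambda$ to $\Pic^T(X)$, a linear family $P_\lambda$ in $\R^d$ and a homomorphism $\pi\colon\Z^d\to M$, such that
\begin{equation}\label{eq:model}
\chi_T(X,\Lm_\lambda)=\sigma_\pi(P_\lambda)\qquad\text{for all }\lambda\in\Lambda,
\end{equation}
and $\lambda\mapsto[\Lm_\lambda]$ induces an isomorphism $\Sh(\Lambda)/\Ann(\sigma_\pi(P_\lambda))\simeq K_0^T(X)$.
\end{intro-def}

Monin and Smirnov construct such models for toric varieties \cite[Theorems~5.2 and~5.6]{MS26} and, using string polytopes, for full flag varieties \cite[Theorem~5.11]{MS26}. (String polytopes are in general only rational, see~\cite{Ste19}.) They represent the structure sheaves of toric orbit closures by faces, and those of type~$A$ Schubert varieties by alternating sums of faces \cite[Theorem~7.9]{MS26}.

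Our aim is to remove the restriction to these two classes of varieties. A ring with a polyhedral model is generated by finitely many line bundles, and we show that this is the only obstruction. We first determine which polynomials are Ehrhart polynomials of linear families (Sections~\ref{sec:prelim}--\ref{sec:convex}), and then apply the answer to varieties (Sections~\ref{sec:models}--\ref{sec:examples}).

Several earlier results are close to ours. The twisted cubes of M.~Grossberg and Y.~Karshon~\cite{GK94} satisfy~\eqref{eq:model} for Bott--Samelson varieties, and Newton--Okounkov bodies give polyhedral formulas for Hilbert functions under a finite generation hypothesis~\cite{And13}. A.~Ayzenberg and M.~Masuda~\cite{AM16} showed that every Poincar\'e duality algebra generated in degree two comes from the volume polynomial of a multi-fan; here we use ordinary fans and prescribe the whole lattice point count. M.~Dupraz, A.~Gross and L.~Monin~\cite{DGM26} present numerical $K$-rings by shift operators and treat toric bundles explicitly. The dependence of $\sigma_\pi(P_\lambda)$ on $\lambda$ is described in~\cite{DM26}.

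Throughout, lattices have finite rank, varieties are irreducible and defined over $\C$, and $K$-rings have rational coefficients. Characters of $T$ count as equivariant line bundles.

\subsection{Ehrhart polynomials of linear families}

From dimension three on, Ehrhart polynomials of virtual polytopes satisfy only the trivial constraints.

\begin{intro-thm}[Theorem~\ref{thm:virtual}]
Let $n\ge3$. A function $f\colon\Lambda\to\Z$ equals $\Ehr(P_\lambda)$ for some linear family in $\R^n$ if and only if it is a polynomial of degree at most $n$ with $f(0)=1$.
\end{intro-thm}

We say that a linear family is \emph{convex near} $\lambda_0\in\Lambda$ if $P_\lambda$ is a convex polytope for all $\lambda$ in an open cone containing $\lambda_0$. Write $f_j$ for the homogeneous part of degree $j$ of a polynomial $f$.

\begin{intro-thm}[Theorem~\ref{thm:convex}]
Let $f$ be a rational polynomial of degree $n\ge2$ on $\Lambda$ such that the Hessian of $f_n$ at $\lambda_0$ is nondegenerate. Then $f(k\lambda)=\Ehr(P_\lambda)$ for some integer $k\ge1$ and some linear family in $\R^n$ that is convex near $\lambda_0$ if and only if $f(0)=1$, $f_n(\lambda_0)>0$, $f_{n-1}(\lambda_0)>0$, and the Hessian has exactly one positive eigenvalue.
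\end{intro-thm}

For $\Lambda=\Z$ this is related to the sign pattern problem for Ehrhart coefficients, see~\cite{LTX26}. The application to $K$-theory needs lattices of arbitrary rank.

\subsection{Polyhedral models for $K$-theory}

Our main result is the following.

\begin{intro-thm}[Theorem~\ref{thm:main}]
Let $X$ be a smooth complete $T$-variety of dimension $n$. Then $K_0^T(X)$ has a polyhedral model if and only if it is generated by finitely many equivariant line bundles. One can take $d=n+2$ if $T$ acts faithfully, and $d=n$ if $T$ is trivial and $n\ge3$.
\end{intro-thm}

For trivial $T$ this covers, for instance, blow-ups of projective spaces at points, the moduli spaces $\overline M_{0,m}$, and Enriques surfaces. The identity~\eqref{eq:model} by itself can be achieved on every complete $T$-variety with rational singularities and $\chi(\Om_X)=1$ (Theorem~\ref{thm:euler}).

The description of structure sheaves extends as well.

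\begin{intro-thm}[Theorem~\ref{thm:faces}]
Suppose that $K_0^T(X)$ has a polyhedral model. Let $Z_1,\dots,Z_m\subset X$ be $T$-stable closed subvarieties with rational singularities and $\chi(\Om_{Z_i})=1$. Then there is a polyhedral model in which each class $[\Om_{Z_i}]$ is represented by a single face.
\end{intro-thm}

Finally, in the nonequivariant case convex polytopes suffice.

\begin{intro-thm}[Theorem~\ref{thm:convexK}]
Let $X$ be a smooth projective variety of dimension $n\ge2$, let $\Lambda\subset\Pic(X)$ be a lattice containing no nonzero numerically trivial class, and let $\lambda_0\in\Lambda$ be ample.
\begin{enumerate}
\item[(i)] We have $\chi(X,\Lm_\lambda^{\otimes k})=\Ehr(P_\lambda)$ for some $k\ge1$ and some linear family in $\R^n$ that is convex near $\lambda_0$ if and only if $\chi(\Om_X)=1$ and $K_X\cdot\lambda_0^{n-1}<0$.
\item[(ii)] If the $\Lm_\lambda$ generate $K_0(X)$, then $K_0(X)\simeq\Sh(\Lambda)/\Ann(\Ehr(P_\lambda))$ for a linear family in $\R^n$ that is convex near $\lambda_0$.
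\end{enumerate}
\end{intro-thm}

In Section~\ref{sec:examples} we show that convexity cannot be required in Theorem~\ref{thm:main}. We also show that in Theorem~\ref{thm:convexK} one cannot require $k=1$, equivariance in~(i), or convexity on the whole ample cone. Our families are not canonical, so they do not replace the Gelfand--Zetlin combinatorics of~\cite{MS26}. The bound $d\ge n$ always holds, but we have not been able to decide whether $d=n$ is possible for every faithful action.

\section{Preliminaries on polytopes}\label{sec:prelim}

This section fixes the toric dictionary, for which we refer to~\cite{CLS11}, and introduces the pieces from which all our families are assembled.

\subsection{Virtual polytopes and line bundles}

A \emph{PL function} on $\R^d$ is a function that is linear, with integer coefficients, on each cone of some complete rational fan. The support functions $u\mapsto\min_{x\in P}\langle x,u\rangle$ of lattice polytopes are exactly the concave PL functions, and every PL function is a difference of two of them. We identify virtual lattice polytopes with PL functions and denote both by the same letter. The \emph{face} of $P$ in the direction $\xi$ is the PL function
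\[
P^\xi(u)=\lim_{\varepsilon\downarrow0}\bigl(P(\xi+\varepsilon u)-P(\xi)\bigr)/\varepsilon .
\]

Suppose that $P$ is linear on the cones of a fan with primitive ray generators $e_\rho$. It defines the equivariant line bundle $\Om(P)=\Om(-\sum P(e_\rho)D_\rho)$ on the corresponding toric variety. The sections of $\Om(P)$ are spanned by the monomials $z^m$ such that $m\ge P$ on the support of the fan; we give $z^m$ the weight $m$. If this support is convex and $P$ is concave on it, the higher cohomology vanishes (Demazure vanishing, \cite[Theorem~9.2.3]{CLS11}).

For a smooth complete fan, the equivariant Euler characteristic of $\Om(P)$ is the integer point transform $\sigma(P)$. It is given by Brion's formula~\cite{Bri88}
\begin{equation}\label{eq:brion}
\sigma(P)=\sum_\tau\frac{e^{P_\tau}}{\prod_{w}(1-e^w)} .
\end{equation}
Here $\tau$ runs over the maximal cones, $P_\tau$ is the linear form equal to $P$ on $\tau$, and $w$ runs over the basis dual to the generators of $\tau$. Then $\sigma_\pi(P)$ is the image of $\sigma(P)$ under $\pi$, and $\Ehr(P)$ is the case $\pi=0$.

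On a linear family in $\R^d$, the function $\Ehr$ is a polynomial of degree at most $d$ with constant term $1$. It is translation invariant and multiplicative on Cartesian products. If $q\colon\Z^d\to\Z^e$ is surjective, then $\sigma(P\circ q)$ is the image of $\sigma(P)$ under the transpose of $q$, so $\Ehr(P\circ q)=\Ehr(P)$.

\begin{lemma}\label{lem:extend}
Consider two functions on $\Z^r$, each of the form $\sigma_\pi(P_\lambda)$ or of the form $\chi_T(X,\Lm_\lambda)$ with $X$ smooth and complete. If they agree on $\N^r$, they agree on $\Z^r$.
\end{lemma}

\begin{proof}
The first form is a special case of the second. By the Lefschetz formula~\cite{Tho92}, each function is a finite sum of terms $e^{v(\lambda)}R_v(\lambda)$, where $v\colon\Z^r\to M$ is linear and $R_v$ is a polynomial over the fraction field of $\Z[M]$. Hence their difference satisfies, in each variable, a linear recurrence with constant coefficients. Such a recurrence can be run backwards.
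\end{proof}

\begin{lemma}\label{lem:add}
If $P,\varphi,\psi$ are PL functions and $\varphi\psi=0$ pointwise, then
\[
\Ehr(P+\varphi+\psi)+\Ehr(P)=\Ehr(P+\varphi)+\Ehr(P+\psi).
\]
In particular, if $P$ agrees with an integer linear form $l$ wherever $\psi\neq0$, then $\Ehr(P+\psi)=\Ehr(P)+\Ehr(\psi)-1$.
\end{lemma}

\begin{proof}
Choose a smooth fan adapted to all three functions. On each maximal cone, $\varphi$ or $\psi$ vanishes identically, so the identity holds term by term in~\eqref{eq:brion}. For the second claim apply the first to $l$, $P-l$ and $\psi$.
\end{proof}

\subsection{Local families and colourings}

By a \emph{pair} we mean a smooth complete variety $B$ with effective divisors $D_1,\dots,D_s$, possibly zero or reducible, whose sum is reduced with simple normal crossings. Its \emph{polynomial} is
\[
h(x)=\chi\bigl(B,\Om(-x\cdot D)\bigr),\qquad x\cdot D=\textstyle\sum_k x_kD_k,\quad x\in\Z^s .
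\]
For $\emptyset\ne I\subset\{1,\dots,s\}$, the \emph{$I$-component} $h_I$ is the sum of the monomials of $h$ that involve exactly the variables $x_k$ with $k\in I$. It is an alternating sum of restrictions of $h$ to coordinate subspaces, and it equals $\chi\bigl(\prod_{k\in I}([\Om(-x_kD_k)]-1)\bigr)$. Put $Z_I=\bigcap_{k\in I}D_k$. Since $[\Om_{Z_I}]=\prod_{k\in I}(1-[\Om(-D_k)])$, we get
\begin{equation}\label{eq:component}
h_I(x)=(-1)^{|I|}\sum_{0\le b_k<x_k,\ k\in I}\chi\bigl(Z_I,\Om(-b\cdot D)\bigr)\qquad(x\in\N^I).
\end{equation}

\begin{definition}
A linear family in $\R^j$, $j\ge2$, is \emph{local of dimension $j$} if all its members vanish outside one strictly convex closed cone. Its \emph{contribution} is the polynomial $\Ehr(P_\lambda)-1$.

A \emph{colouring} of $\R^j$ is a smooth complete fan in which some rays carry a colour from $\{1,\dots,s\}$. Let $a_k$ be the function that is linear on its cones, equals $1$ on the generators of colour $k$, and equals $0$ on the other generators. We denote the colouring by $a=(a_1,\dots,a_s)$, and call it local if the family $x\mapsto\sum x_ka_k$ is local.
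\end{definition}

A colouring defines a pair, with $D_k$ the sum of the toric divisors of colour $k$. The polynomial of this pair is $\Ehr(\sum x_ka_k)$.

Put $\beta_j(x)=\binom{x+j-1}{j}$. The basic local colouring is the \emph{corner cut} $\max(0,\min(u_1,\dots,u_j))$, which colours the exceptional divisor of the blow-up of a fixed point. By~\eqref{eq:component}, its contribution is $-\beta_j(x)$.

A \emph{sector} is a nonempty open strictly convex cone in $\R^2$. Every nonempty open cone contains a lattice basis. Applying this to the dual cone, we see that $\mathrm{GL}_j(\Z)$ moves any strictly convex closed cone, apart from its apex, into $\R^j_{>0}$. Acting next on the first two coordinates, we can move it into
\begin{equation}\label{eq:position}
\{0\}\cup\bigl(C\times\R_{>0}^{j-2}\bigr)
\end{equation}
for any given sector $C$. We also use that every smooth fan is a subfan of a smooth complete fan (\cite{Sum74} and \cite[Theorem~11.1.9]{CLS11}).

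\begin{lemma}\label{lem:complete}
Let $\Sigma_0$ be a smooth fan in $\R^j$, $j\ge2$, contained in a strictly convex cone, with some of its rays coloured. Then $\Sigma_0$ extends, without further coloured rays, to a local colouring in which every cone spanned by rays of $\Sigma_0$ belongs to $\Sigma_0$.
\end{lemma}

\begin{proof}
Move $\Sigma_0$ into the open positive orthant, add the other $2^j-1$ orthants, and extend to a smooth complete fan. All cones containing a ray of $\Sigma_0$ lie in the positive orthant. Finally, star subdivide the cones outside $\Sigma_0$ that are spanned by rays of $\Sigma_0$, until none is left.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $g_1,\dots,g_m$ be contributions of local families of dimensions at most $d$. Then $1+\sum g_i$ is the Ehrhart polynomial of a linear family in $\R^d$. If the $g_i$ come from local colourings, then $1+\sum g_i$ is the polynomial of a colouring of $\R^d$.
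\end{lemma}

\begin{proof}
Put the families in the positions~\eqref{eq:position} for disjoint sectors, pull them back along the projections $\R^d\to\R^{j_i}$ to the first coordinates, and add them. Lemma~\ref{lem:add} gives the first claim.

For colourings, let $\Sigma_i$ consist of the cones of the $i$th colouring that contain a coloured ray, together with their faces. Multiply $\Sigma_i$ by the fan of coordinate orthants in $\R^{d-j_i}$. Cones belonging to different $i$ meet only where $u_1=u_2=0$, hence along a common coordinate face. So together they form a smooth fan, which contains a neighbourhood of each coloured ray. Any smooth completion of this fan is the required colouring.
\end{proof}

\section{Ehrhart polynomials of virtual families}\label{sec:virtual}

By Lemma~\ref{lem:sum}, contributions can be added. In this section we show that they can also be subtracted. Let $\Int_n$ be the group of integer-valued polynomials of degree at most $n$ on $\Lambda=\Z^s$ that vanish at $0$, and let $\Int_{n,I}$ be the group of their $I$-components.

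We use the following observation twice. A subsemigroup $S$ of a lattice that lies in no closed linear half-space is a subgroup of finite index. Indeed, $S$ spans the whole space as a cone. So for $g\in S$ we have $-Ng\in S$ for some $N\ge1$, and hence $-g\in S$.

\subsection{Arbitrary families}

\begin{lemma}\label{lem:generate}
For $n\ge2$, the group $\Int_{n,I}$ is generated by the $I$-components of the polynomials of local colourings of dimensions at most $n$ with colours in $I$.
\end{lemma}

\begin{proof}
The products $\prod_{k\in I}\beta_{i_k}(x_k)$ with $i_k\ge1$ and $\sum i_k\le n$ form a basis of $\Int_{n,I}$. If $\sum i_k\ge2$, apply Lemma~\ref{lem:complete} to the product of the blow-ups of the spaces $\A^{i_k}$ at the origin, giving colour $k$ to the $k$th exceptional divisor. Then $Z_I=\prod\PP^{i_k-1}$, and~\eqref{eq:component} gives $h_I=(-1)^{|I|}\prod\beta_{i_k}(x_k)$.

It remains to obtain $x_k$ when $I=\{k\}$. The zero section of $\Om_{\PP^1}(-e)$ has contribution $-x_k-e\binom{x_k}{2}$, so it suffices to combine $e=1$ and $e=2$.
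\end{proof}

\begin{lemma}\label{lem:signs}
For $n\ge3$, the sums of contributions of local families of dimensions between $3$ and $n$ form a subgroup of finite index in $\Int_n$.
\end{lemma}

\begin{proof}
Suppose that a linear functional $\omega\ne0$ is nonnegative on all these contributions. Let $j$ be the largest degree such that $\omega$ is nonzero on forms of degree $j$. If $g(x)=\sum\gamma_ix^i$ is the contribution of a one-parameter local family and $\ell$ is an integer linear form, then $g(N\ell)$ is also a contribution. Letting $N\to\infty$ gives $\gamma_j\,\omega(\ell^j)\ge0$. The powers $\ell^j$ span the forms of degree $j$, so we obtain a contradiction once both signs of $\gamma_j$ occur.

For $g=-\beta_n(x)$ we have $\gamma_j<0$. For odd $j$, the polynomial $-\beta_n(-x)$ has $\gamma_j>0$. For $j=2$, colour the zero section of $\Om_{\PP^2}(-4)$. By~\eqref{eq:component}, the contribution is
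\[
-\sum_{0\le b<x}\binom{4b+2}{2}=-\frac83x^3+x^2+\frac23x .
\]
For $j\ge4$, blow up the origin of $\A^j$, then blow up an invariant line in the exceptional divisor, and colour the second exceptional divisor. The normal bundle of the line is $\mathcal N=\Om(1)^{j-2}\oplus\Om(-1)$, so the contribution is
\[
-\sum_{0\le b<x}\chi(\PP^1,\Sym^b\mathcal N^\vee)=\sum_{0\le b<x}\left((j-3)\binom{b+j-2}{j-1}-\binom{b+j-2}{j-2}\right).
\]
Here $\gamma_j=(j-3)/j!>0$.
\end{proof}

\begin{theorem}\label{thm:virtual}
Let $n\ge3$. A function $f\colon\Lambda\to\Z$ equals $\Ehr(P_\lambda)$ for some linear family in $\R^n$ if and only if it is a polynomial of degree at most $n$ with $f(0)=1$.
\end{theorem}

\begin{proof}
Let $S\subset\Int_n$ be the semigroup generated by contributions of local families of dimensions at most $n$. It contains a subgroup of finite index by Lemma~\ref{lem:signs}, so it is a group. The $I$-component of the polynomial of a local colouring is an alternating sum of contributions, obtained by erasing colours. Hence $S=\Int_n$ by Lemma~\ref{lem:generate}, and Lemma~\ref{lem:sum} gives the family. The converse was recalled in Section~\ref{sec:prelim}.
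\end{proof}

The theorem fails for $n=2$. By Minkowski's inequality the area form has at most one positive eigenvalue, so $1+x_1^2+x_2^2$ does not occur.

\subsection{Colourings}

For torus actions we need a version with effective reduced divisors. It costs two extra dimensions.

\begin{proposition}\label{prop:colour}
Every element of $\Int_c$ is a sum of contributions of local colourings of dimensions at most $c+2$.
\end{proposition}

\begin{proof}
Put $n=c+2$. Fix $I$ with $p=|I|\le c$, say $I=\{1,\dots,p\}$. Let $S_I\subset\Int_{n,I}$ be the semigroup generated by the $I$-components from Lemma~\ref{lem:generate}. It suffices to show that $S_I=\Int_{n,I}$. Indeed, an element of $\Int_c$ has no components with $|I|>c$, and a colouring with colours in $I$ affects only the components indexed by subsets of $I$. So the components can be matched in order of decreasing $|I|$.

By Lemma~\ref{lem:generate}, we only need to show that a functional $\omega$ that is nonnegative on $S_I$ is zero. The summation in~\eqref{eq:component} identifies $\Int_{n,I}\otimes\R$ with the space of polynomials $F(b_1,\dots,b_p)$ of degree at most $e=n-p\ge2$. We view $\omega$ on this space, where it is nonnegative on the polynomials $F(b)=\chi(Z_I,\Om(-b\cdot D))$.

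Let $Q_1,\dots,Q_p$ be PL functions on $\R^e$ that are negative outside the origin and linear on the cones of a smooth complete fan $\Sigma$. In $\R^p\times\R^e$ take the cones spanned by the coordinate vectors of $\R^p$ and the graph of $(-Q_1,\dots,-Q_p)$ over a cone of $\Sigma$. They form a smooth fan, and the sum of the first $p$ coordinates is positive on all its rays. Give the $k$th coordinate vector colour $k$ and apply Lemma~\ref{lem:complete}. Then $Z_I$ is the toric variety of $\Sigma$, and $\Om(-D_k)$ restricts to $\Om(Q_k)$. Thus $\omega$ is nonnegative on $F(b)=\Ehr(\sum b_kQ_k)$.

Let $\ell=\sum\ell_kb_k$ be an integer linear form. If all $\ell_k>0$, the cubes $Q_k=\ell_k[-1,1]^e$ give
\[
F=(1+2\ell)^e .
\]
For arbitrary $\ell$, choose a unimodular cone inside the positive orthant whose generators have sum $w$ with $\|w\|_1>\max|\ell_k|$. This is possible because $e\ge2$. Let $\psi$ be the corner cut in this cone, so that $0\le\psi(u)\le\|u\|_1/\|w\|_1$. The functions $Q_k=-\|u\|_1+\ell_k\psi$ are negative outside the origin, and Lemma~\ref{lem:add} gives
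\[
F=(1+2b_1+\dots+2b_p)^e-\beta_e(\ell).
\]
Suppose that $j\ge1$ is the largest degree in which $\omega$ is nonzero. Replacing $\ell$ by large multiples in the two formulas, we get both $\omega(\ell^j)\ge0$ and $\omega(\ell^j)\le0$ whenever all $\ell_k>0$. These powers span the forms of degree $j$, a contradiction. Hence $\omega(F)=\gamma F(0)$, with $\gamma\ge0$.

It remains to find a colouring with $\chi(\Om_{Z_I})<0$. Let $\Gamma$ be the graph formed by the $6$ vertices and $7$ edges of two adjacent unit lattice squares in the plane $u_3=1$ of $\R^3$. Take the product of the cone over $\Gamma$ with $\R^{p-1}_{\ge0}$. Give colour $1$ to the vertices of $\Gamma$ and colours $2,\dots,p$ to the remaining rays, and apply Lemma~\ref{lem:complete} in dimension $p+2\le n$. Then $Z_I$ has six components, seven nonempty double intersections and no triple intersections, and all of these are complete toric varieties. So $\chi(\Om_{Z_I})=6-7=-1$, and $\gamma=0$.
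\end{proof}

\section{Ehrhart polynomials of convex families}\label{sec:convex}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:convex}
Let $f$ be a rational polynomial of degree $n\ge2$ on $\Lambda$, and suppose that the Hessian of $f_n$ at $\lambda_0\in\Lambda$ is nondegenerate. The following are equivalent.
\begin{enumerate}
\item[(i)] There are an integer $k\ge1$ and a linear family in $\R^n$, convex near $\lambda_0$, with $\Ehr(P_\lambda)=f(k\lambda)$.
\item[(ii)] We have $f(0)=1$, $f_n(\lambda_0)>0$, $f_{n-1}(\lambda_0)>0$, and the Hessian has exactly one positive eigenvalue.
\end{enumerate}
\end{theorem}

Under~(i), the polytopes near $\lambda_0$ have a common normal fan, and their dimension is $\deg f=n$. The two leading Ehrhart coefficients are the volume and half the lattice surface area. So~(ii) follows, the last condition being a consequence of the Brunn--Minkowski inequality.

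For the converse we extend $\Ehr$ \emph{as a polynomial} to rational multiples of virtual lattice polytopes. It suffices to construct a rational family that is convex near $\lambda_0$ and satisfies $\Ehr(P_\lambda)=f(\lambda)$; the factor $k$ then clears denominators. We first do this approximately, and remove the error at one vertex.

\subsection{Exact corrections at a vertex}

Let $\mathcal V=\Int_n\otimes\R$. Call $w\in\mathcal V$ \emph{removable} if $w=\sum_{i=1}^N\beta_n(\ell_i)$, where the $\ell_i$ are rational linear forms with $\ell_i(\lambda_0)>0$, and distinct forms among them take distinct values at $\lambda_0$. Repetitions are allowed. Comparing linear terms gives $\sum\ell_i=nw_1$.

\begin{lemma}\label{lem:cut}
Let $P'$ be a rational family in $\R^n$ that is convex near $\lambda_0$, and let $w$ be removable. Suppose that $P'_{\lambda_0}$ has a smooth vertex whose edges have lattice length greater than $nw_1(\lambda_0)$. Then $\Ehr(P'_\lambda)-w(\lambda)$ is the Ehrhart polynomial of a rational family that is convex near $\lambda_0$.
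\end{lemma}

\begin{proof}
Near $\lambda_0$ the normal fan of $P'_\lambda$ is constant, and we may assume that $\ell_1\ge\dots\ge\ell_N>\ell_{N+1}=0$ there. Choose coordinates in which the vertex is the origin and its tangent cone is $\R^n_{\ge0}$. Put $|x'|=x_2+\dots+x_n$ and
\[
O_\lambda=\Bigl\{x\ge0:\ x_1\ge\sum_i\max(0,\ell_i-|x'|)\Bigr\}=\sum_i(\ell_i-\ell_{i+1})\,\{x\ge0:\ x_1+i|x'|\ge i\}.
\]
The complement of $O_\lambda$ in the orthant lies in the simplex $x_1+|x'|\le\sum\ell_i$. This simplex lies in $P'_\lambda$ and contains no other vertex of it. Hence the support function of $P_\lambda=P'_\lambda\cap O_\lambda$ equals $\sum_i(\ell_i-\ell_{i+1})\min(iu_1,u_2,\dots,u_n)$ on the positive orthant and equals $P'_\lambda$ elsewhere. It is therefore linear in $\lambda$. For sufficiently divisible $\lambda$, the number of lattice points removed is $\sum_i\sum_{x'}\max(0,\ell_i-|x'|)=\sum_i\beta_n(\ell_i)$.
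\end{proof}

The next lemma is an elementary rational analogue of the Hilbert--Kamke problem on simultaneous sums of powers.

\begin{lemma}\label{lem:open}
Every neighbourhood of $0$ in $\mathcal V$ contains a nonempty open set all of whose rational points are removable.
\end{lemma}

\begin{proof}
For rational $k>0$, the dilation $(\delta_kw)(\lambda)=w(k\lambda)$ preserves removability. So it suffices to find one bounded open set with this property.

The coefficients of $x,\dots,x^n$ in $\beta_n$ are nonzero, so the polynomials $\beta_n(\ell)$ with $\ell(\lambda_0)>0$ span $\mathcal V$. Choose a set $E$ of rational forms, positive at $\lambda_0$, such that $\beta_n(E)$ is a basis. After a perturbation, no ratio $\ell(\lambda_0)/\ell'(\lambda_0)$ with $\ell\ne\ell'$ in $E$ is an integer power of $2$. Then every sum of terms $\beta_n(2^i\ell)$ with $\ell\in E$ is removable.

Choose a basis $(v_\nu)$ of $\mathcal V$ consisting of homogeneous elements of the group generated by $\beta_n(E)$. Let $j_\nu=\deg v_\nu$ and $L=\bigoplus\Z v_\nu$. Let $b\in L$ be a multiple of $\sum_{\ell\in E}\beta_n(\ell)$ so large that $b+\sum d_\nu v_\nu$ is a nonnegative integer combination of $\beta_n(E)$ for all integers $0\le d_\nu<2^{j_\nu}$. Put $b_m=\sum_{0\le i<m}\delta_{2^i}b\in L$. Expanding $N_\nu$ in base $2^{j_\nu}$, we see that
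\begin{equation}\label{eq:digits}
b_m+\sum_\nu N_\nu v_\nu\quad\text{is removable for all integers }0\le N_\nu<2^{mj_\nu}.
\end{equation}

The sequence $\delta_{2^{-m}}b_m$ converges to some $b_\infty$. Let $w$ be a rational point of the open box $b_\infty+\sum(0,1)v_\nu$. Choose a positive integer $q$ with $\delta_qw\in L$, and put $k_m=q\lceil2^m/q\rceil$. Then $\delta_{k_m}w-b_m$ lies in $L$, and its image under $\delta_{2^{-m}}$ tends to $w-b_\infty$. So for large $m$ the polynomial $\delta_{k_m}w$ has the form~\eqref{eq:digits}. Hence $w$ is removable.
\end{proof}

\subsection{Approximation}

From now on $f$ satisfies~(ii). Fix distinct positive integers $\alpha_3,\dots,\alpha_n$ with $\sum1/\alpha_l<f_{n-1}(\lambda_0)/f_n(\lambda_0)$. Put
\[
\square=\prod_{l=3}^n[0,\alpha_l],\qquad H_S(t)=\prod_{l\in S}(1+\alpha_lt)\quad\text{for }S\subset\{3,\dots,n\}.
\]
For $i\le n-3$, Lagrange interpolation shows that the $H_S$ with $|S|=i$ span the polynomials of degree at most $i$.

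Call a rational polytope $K'$ \emph{$\eta$-admissible} if there is a smooth rational polygon $\Pi$, with distinct vertices $v_0,v_1$ and normal cones $C_0,C_1$ at them, such that:
\begin{itemize}
\item the support functions of $K'$ and $K=\Pi\times\square$ agree on $C_1\times\R^{n-2}$;
\item $K'$ has a vertex with normal cone $\tau_0=C_0\times\R^{n-2}_{\ge0}$ whose edges have lattice length greater than $\eta$.
\end{itemize}

\begin{lemma}\label{lem:ray}
There is $\eta>0$ such that every polynomial $F(t)$ of degree $n$ with $F(0)=1$ that is sufficiently close to $f(t\lambda_0)$ is a limit of polynomials $\Ehr(tK')$ with $\eta$-admissible $K'$.
\end{lemma}

\begin{proof}
By the choice of the $\alpha_l$, there are unique $p_1,p_2>0$ such that $F$ and $(1+p_1t+p_2t^2)\prod_l(1+\alpha_lt)$ have the same two leading coefficients. For $\rho>0$ and $\theta\ge1$ consider the smooth polygon
\[
\Pi=\rho\Bigl(\theta\,[0,(0,1)]+\sum_{i=0}^R[0,(1,i)]\Bigr).
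\]
Its linear and quadratic Ehrhart coefficients are $\rho(R+1+\theta)$ and $\rho^2\bigl(\binom{R+2}3+\theta(R+1)\bigr)$. The square of the first divided by the second tends to $0$ for $\theta=1$ and $R\to\infty$, and tends to $\infty$ for fixed $R$ and $\theta\to\infty$. So we can fix $R\ge n$ such that, for all $F$ near $f(t\lambda_0)$, these coefficients equal $p_1,p_2$ for some real $\theta,\rho$, with $\theta$ bounded above and $\rho$ bounded away from $0$. Choose $\eta$ so that all edges of $K=\Pi\times\square$ then have lattice length greater than $2\eta$.

The remaining difference $F-\Ehr(tK)$ has the form $t\sum_S\gamma_SH_S(t)$, where $|S|=n-3$. We may replace $\rho$, $\theta$ and the $\gamma_S$ by close rational numbers. We produce each summand by cutting off a small tetrahedron, in the spirit of Reeve's examples. For $\ell$ divisible by $m$, let $N_p(\ell)$ be the number of $x\in\N^3$ with $x_1<\frac pm(\ell-x_2-x_3)$. Summing $(b+1)\lceil p(\ell-b)/m\rceil$ over $0\le b<\ell$ gives
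\begin{align*}
N_1(\ell)&=\frac{\beta_3(\ell)}m+\frac{m-1}{4m}\,\ell^2+\frac{(m-1)(m+4)}{12m}\,\ell,\\
N_{m-1}(\ell)&=\beta_3(\ell)+\beta_2(\ell)-\frac{\ell(\ell-m+2)}{2m}-N_1(\ell).
\end{align*}
For $\ell=12|\gamma_S|t/m$ and $m\to\infty$, these polynomials in $t$ tend to $|\gamma_S|t$ and $-|\gamma_S|t$, while the tetrahedra shrink to a point.

Suppose that $S$ omits the index $l$. Cut the appropriate tetrahedron off a vertex $(v,0)$ of $\Pi\times[0,\alpha_l]$, and multiply by the other factors of $\square$. In the limit this changes $\Ehr(tK)$ by $\gamma_StH_S(t)$. Use a different vertex $v\ne v_0,v_1$ of $\Pi$ for each $S$. For large $m$ the removed pieces are disjoint, and the resulting polytope $K'$ is $\eta$-admissible.
\end{proof}

Now we add the remaining variables $y=(y_1,\dots,y_{r-1})$, where $r$ is the rank of $\Lambda$.

\begin{lemma}\label{lem:transversal}
Let $K'$ be $\eta$-admissible. Let $G(t,y)$ be a rational polynomial of degree at most $n$, and of degree at most $n-2$ in $t$, with $G(t,0)=0$. Suppose that the quadratic part of the coefficient of $t^{n-2}$ is negative definite. Then $\Ehr(tK')+G(t,y)$ is a limit of Ehrhart polynomials of rational families $P'$ such that $P'$ is convex near $(1,0)$ and $P'_{(1,0)}$ has a smooth vertex with edges of lattice length greater than $\eta$.
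\end{lemma}

\begin{proof}
Take a rational local family of dimension $j\le n$ in the variables $y$, with contribution $g(y)$, and a set $S$ with $|S|=n-j$. Put the family in the position~\eqref{eq:position}, using the coordinates outside $S$ and a sector inside $C_1$, and pull it back to $\R^n$. The support function of $\Pi\times\prod_{l\notin S}[0,\alpha_l]$ is linear wherever the family is nonzero. By Lemma~\ref{lem:add} and multiplicativity, adding the family to $tK$ changes the Ehrhart polynomial by $g(y)H_S(t)$. By the same lemma, the change is the same for $tK'$, and changes made in disjoint sectors add up. Call a sum of such changes \emph{attainable}. We claim that $G$ is attainable.

If $Q$ is a positive definite rational quadratic form and $L$ is a rational linear form, then $(Q+L)/2=\sum\beta_2(\ell_i)$ for some rational forms $\ell_i$. Indeed, take $N$ copies of $L/N$, with $N$ so large that $Q-L^2/N$ is positive definite. Write this difference as $2\sum m_i^2$ with rational forms $m_i$, and add the forms $\pm m_i$. So two-dimensional corner cuts match the coefficient of $t^{n-2}$ in $G$.

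What remains is a sum of terms $g(y)H(t)$ with $g(0)=0$, $\deg g\le j$ and $\deg H\le n-j$, where $3\le j\le n$. We show by induction on $j$ that each such term is attainable. By the spanning property we may assume that $H=H_S$ with $|S|=n-j$. For sufficiently divisible $N$, the polynomial $g(Ny)$ lies in the subgroup of $\Int_j$ given by Lemma~\ref{lem:signs}. Hence $g=g'+g''$, where $g'$ is a sum of contributions of rational local families of dimension $j$, and $g''$ is a sum of contributions of dimensions between $3$ and $j-1$. Then $g'H_S$ is attainable by definition. The term $g''H_S$ is zero if $j=3$ and is attainable by induction otherwise. This proves the claim.

Thus $\Ehr(tK'+D_y)=\Ehr(tK')+G(t,y)$, where $D_y$ is a sum of pulled back local families. It remains to make this family convex without subdividing $\tau_0$. Consider one of the local families, in its space $\R^j$, and let $\bar\tau_0=C_0\times\R^{j-2}_{\ge0}$. Let $\tau$ be a maximal cone of an adapted fan on which the family is not identically zero. Since $\tau\cap\bar\tau_0=\{0\}$, some rational linear form $\zeta$ is positive on $\bar\tau_0\setminus0$ and negative on $\tau\setminus0$. Intersect $\bar\tau_0^\vee\cap(\zeta+\tau^\vee)$ with a large cube. The resulting polytope has the normal cones $\bar\tau_0$ and $\tau$, at the vertices $0$ and $\zeta$.

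Let $A\subset\R^n$ be the Minkowski sum of all these polytopes, for all the local families and all $\tau$. Then $A$ is linear on $\tau_0$, and $D_y$ is linear on the normal cones of $K'+\varepsilon A$ for every rational $\varepsilon>0$. Hence
\[
P'_{(t,y)}=t(K'+\varepsilon A)+D_y
\]
is convex near $(1,0)$. The cone $\tau_0$ is a normal cone of $K'+\varepsilon A$, and the edges at the corresponding vertex are at least as long as in $K'$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Assume~(ii), and take $\eta$ from Lemma~\ref{lem:ray}. Choose an open set $\mathcal W$ as in Lemma~\ref{lem:open}, so close to $0$ that for all $w\in\mathcal W$ the following hold: $nw_1(\lambda_0)<\eta$; the polynomial $f+w$ satisfies~(ii) with nondegenerate Hessian; and Lemma~\ref{lem:ray} applies to $(f+w)(t\lambda_0)$.

Fix a rational $f'\in f+\mathcal W$. Write $\lambda=t\lambda_0+y$, with $y$ in the kernel of the differential of $f'_n$ at $\lambda_0$. Then $G=f'(t,y)-f'(t,0)$ has no terms $t^{n-1}y_i$, and the condition on the Hessian shows that $G$ satisfies the hypotheses of Lemma~\ref{lem:transversal}. By Lemmas~\ref{lem:ray} and~\ref{lem:transversal}, there is a family $P'$ as in the latter whose Ehrhart polynomial is so close to $f'$ that $w=\Ehr(P'_\lambda)-f$ lies in $\mathcal W$. This $w$ is rational, hence removable. Lemma~\ref{lem:cut} now gives a rational family, convex near $\lambda_0$, whose Ehrhart polynomial is exactly $f$.
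\end{proof}

\section{Polyhedral models for $K$-theory}\label{sec:models}

We now pass to varieties. We describe a $T$-variety by polyhedral data over a rational quotient $B$, as in the theory of K.~Altmann and J.~Hausen~\cite{AH06}. Equivariant Euler characteristics turn out to depend on $B$ only through the polynomial of a pair, and Proposition~\ref{prop:colour} lets us replace $B$ by a toric variety.

\subsection{Equivariant Euler characteristics}

Let $N$ be the lattice dual to $M$. Consider a polyhedron $Q\subset M_\R\times\R^s$ that is the sum of a lattice polytope and $0\times\R^s_{\ge0}$. Let $\Psi_Q$ be its support function, which is defined on $N_\R\times\R^s_{\ge0}$. For $m\in M$, the Laurent monomials $t^q$ with $(m,q)\in Q$ span a finitely generated graded $\C[t_1,\dots,t_s]$-module $J_m$, which is zero for almost all $m$. Write its Hilbert series as $\sum_q\kappa_{m,q}t^q/\prod_k(1-t_k)$. For a pair $(B,D)$ with polynomial $h$, put
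\[
\langle Q,h\rangle=\sum_{m,q}\kappa_{m,q}\,h(q)\,e^m,\qquad \Jm_m=\sum_{q\in\Z^s:\ (m,q)\in Q}\Om_B(-q\cdot D)\subset\C(B).
\]
Then
\begin{equation}\label{eq:pairing}
\sum_m\chi(B,\Jm_m)\,e^m=\langle Q,h\rangle .
\end{equation}
To see this, take a finite $\Z^s$-graded free resolution of $J_m$, and replace each free summand generated in degree $q$ by $\Om(-q\cdot D)$. Near a point lying exactly on the $D_k$ with $k\in I$, this amounts to setting $t_k=1$ for $k\notin I$ and pulling back along the map to $\A^I$ given by local equations of the $D_k$. The first operation is exact on graded modules. The map is flat, because the equations form a regular sequence. So we obtain a resolution of $\Jm_m$, and~\eqref{eq:pairing} follows.

For a PL function $\Psi$ on $N_\R\times\R^s_{\ge0}$ and a colouring $a$ of $\R^c$, let $\Psi[a]$ be the PL function $(u,z)\mapsto\Psi(u,a(z))$ on $N_\R\times\R^c$. For such functions, $\pi$ is the projection $M\oplus\Z^c\to M$.

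\begin{lemma}\label{lem:transfer}
If the colouring $a$ has polynomial $h$, then $\sigma_\pi(\Psi_Q[a])=\langle Q,h\rangle$. For an arbitrary PL function $\Psi$, the element $\sigma_\pi(\Psi[a])$ depends only on $\Psi$ and $h$.
\end{lemma}

\begin{proof}
Let $B$ be the toric variety of $a$. Choose a smooth complete fan in $N_\R\times\R^c$ that is adapted to $\Psi_Q[a]$ and maps to the fan of $B$, and let $p\colon Y\to B$ be the corresponding morphism. For a maximal cone $\tau$ of $B$, the function $\Psi_Q[a]$ is concave on $N_\R\times\tau$. So $\Om(\Psi_Q[a])$ has no higher direct images.

Its sections over the chart of $\tau$ are spanned by the characters $(m,\mu)$ that majorize $\Psi_Q[a]$ on $N_\R\times\tau$. Let $I$ be the set of colours occurring in $\tau$, and for $k\in I$ let $q_k$ be the minimum of $\langle\mu,e_\rho\rangle$ over the rays of $\tau$ of colour $k$. The condition says that $\mu$ is nonnegative on the uncoloured rays of $\tau$ and that $(m,(q_k)_{k\in I})$ lies in the projection of $Q$ to $M_\R\times\R^I$. This describes exactly the sections of $\Jm_m$. Hence $p_*\Om(\Psi_Q[a])=\bigoplus_mz^m\Jm_m$, and~\eqref{eq:pairing} gives the first claim.

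In general, write $\Psi=\Psi_Q-\Psi_{Q'}$. For $(i,j)\in\N^2$, the value of $\sigma_\pi$ on $(i\Psi_Q+j\Psi_{Q'})[a]$ is $\langle iQ+jQ',h\rangle$. By Lemma~\ref{lem:extend}, two colourings with the same polynomial also give the same value at $(i,j)=(1,-1)$.
\end{proof}

\begin{theorem}\label{thm:euler}
Let $X$ be a complete $T$-variety of dimension $n$ with rational singularities, and let $\Lambda\to\Pic^T(X)$ be a homomorphism. A linear family in some $\R^d$ and a homomorphism $\pi$ satisfying~\eqref{eq:model} exist if and only if $\chi(\Om_X)=1$. If $T$ acts faithfully, one can take $d=n+2$.
\end{theorem}

\begin{proof}
Necessity is seen at $\lambda=0$. For sufficiency we make three reductions. First, by the equivariant Chow lemma~\cite{Sum74} and equivariant resolution, we may assume that $X$ is smooth and projective. This does not change Euler characteristics, as the singularities are rational.

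Second, we may assume that the action is faithful. Indeed, its kernel acts on $\Lm_\lambda$ through a character, which lifts to some $v(\lambda)\in M$ depending linearly on $\lambda$. If $(P',\pi')$ is a family for the bundles twisted by $-v(\lambda)$ and the quotient torus, take $P_\lambda=\{v(\lambda)\}\times P'_\lambda$ and $\pi(m,x)=m+\pi'(x)$.

Third, every equivariant line bundle is a quotient of two very ample ones. So we may assume that $\Lambda=\Z^r$ and that the basis vectors map to very ample bundles $\Lm_1,\dots,\Lm_r$.

Now $X$ is equivariantly birational to $T\times B$, where $\dim B=c=n-\dim T$. Trivialize each $\Lm_i$ by an invariant rational section. A basis of eigensections of $\Lm_i$ then has the form $(z^{m_{ij}}\varphi_{ij})_j$, with $m_{ij}\in M$ and $\varphi_{ij}\in\C(B)$. Choose $B$ smooth and projective, such that the divisors of all $\varphi_{ij}$ are supported on a simple normal crossings divisor with irreducible components $D_1,\dots,D_s$. Let $h$ be the polynomial of this pair. Write $\operatorname{div}\varphi_{ij}=q_{ij}\cdot D$ and put
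\[
Q_i=\conv_j(m_{ij},q_{ij})+0\times\R^s_{\ge0},\qquad Q_\lambda=\sum_i\lambda_iQ_i+0\times\R^s_{\ge0}\quad(\lambda\in\N^r).
\]
We claim that
\begin{equation}\label{eq:X}
\chi_T(X,\Lm_\lambda)=\langle Q_\lambda,h\rangle\qquad(\lambda\in\N^r).
\end{equation}

Let $\widetilde X$ be the normalization of the closure of the graph of $X\dashrightarrow B$, with projections $\nu\colon\widetilde X\to X$ and $p\colon\widetilde X\to B$. Let $U$ be a small neighbourhood of a point of $B$ lying exactly on the $D_k$ with $k\in I$. Local equations $t_k$ of these divisors define a smooth map $U\to\A^I$, and $\varphi_{ij}$ is a unit times $\prod_{k\in I}t_k^{(q_{ij})_k}$. Embed $X$ in a product of projective spaces by the chosen sections. Over $U$ the units can be absorbed into the homogeneous coordinates, after which the graph is parametrized by monomials. Normalization commutes with smooth base change, so
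\[
p^{-1}(U)\simeq U\times_{\A^I}W,
\]
where $W$ is the toric variety of the projection of $\sum_iQ_i$ to $M_\R\times\R^I$. Under this isomorphism, $\nu^*\Lm_\lambda$ is the pullback of the bundle on $W$ defined by the projection of $Q_\lambda$.

In particular $\widetilde X$ has rational singularities, so $R\nu_*\Om_{\widetilde X}=\Om_X$. Demazure vanishing and flat base change give $Rp_*\nu^*\Lm_\lambda=\bigoplus_mz^m\Jm_m$, where the $\Jm_m$ are formed from $Q_\lambda$. Now~\eqref{eq:pairing} proves~\eqref{eq:X}.

At $\lambda=0$ we get $h(0)=\chi(\Om_X)=1$, so $h-1\in\Int_c$. By Proposition~\ref{prop:colour} and Lemma~\ref{lem:sum}, $h$ is the polynomial of a colouring $a$ of $\R^{c+2}$. Put
\[
P_\lambda=\sum_i\lambda_i\Psi_{Q_i}[a].
\]
This is a linear family in a space of dimension $\dim T+c+2=n+2$. By~\eqref{eq:X} and Lemma~\ref{lem:transfer}, it satisfies~\eqref{eq:model} on $\N^r$. By Lemma~\ref{lem:extend}, it does so on all of $\Lambda$.
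\end{proof}

\subsection{The $K$-ring}

\begin{lemma}\label{lem:duality}
Let $X$ be a smooth complete $T$-variety such that $K_0^T(X)$ is generated by finitely many line bundles. Then $\chi(\Om_X)=1$, and the pairing $(\alpha,\beta)\mapsto\chi_T(\alpha\beta)$ on $K_0^T(X)$ is nondegenerate.
\end{lemma}

\begin{proof}
We use Kimura's theorem~\cite{Kim09}: a Chow motive over $\C$ with finite-dimensional rational Chow groups is a direct sum of Lefschetz motives. It applies to a smooth complete variety $F$ with $\dim K_0(F)<\infty$, whose motive is a summand of that of a projective modification. It follows that all cohomology of $F$ is algebraic, so $\chi(\Om_F)=1$, and that the intersection pairing on Chow groups is nondegenerate. By Riemann--Roch, the Euler pairing on $K_0(F)$ is nondegenerate too.

The forgetful map $K_0^T(X)\to K_0(X)$ is surjective~\cite{Mer98}, and classes of line bundles are unipotent in $K_0(X)$. So $\dim K_0(X)<\infty$, and $\chi(\Om_X)=1$.

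Let $\mathbb F$ be the fraction field of $\Q[M]$, and let $F$ run over the components of $X^T$. The restriction map $K_0^T(X)\to\bigoplus_FK_0(F)\otimes\Q[M]$ is injective~\cite{VV03}, and it becomes bijective over $\mathbb F$~\cite{Tho92}. Hence $K_0(F)\otimes\mathbb F$ is generated over $\mathbb F$ by finitely many unipotent elements, and $\dim K_0(F)<\infty$. By the Lefschetz formula, the pairing over $\mathbb F$ is the orthogonal sum of the Euler pairings of the $F$, each twisted by a unit. So it is nondegenerate.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth complete $T$-variety of dimension $n$. Then $K_0^T(X)$ has a polyhedral model if and only if it is generated by finitely many equivariant line bundles. Any homomorphism $\Lambda\to\Pic^T(X)$ whose image generates $K_0^T(X)$ can be used. One can take $d=n+2$ if $T$ acts faithfully, and $d=n$ if $T$ is trivial and $n\ge3$.
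\end{theorem}

\begin{proof}
The condition is necessary by definition. Conversely, suppose that $\phi\colon\Sh(\Lambda)\to K_0^T(X)$ is surjective. By Lemma~\ref{lem:duality} and Theorem~\ref{thm:euler}, there is a family satisfying~\eqref{eq:model}. For trivial $T$ and $n\ge3$ we use Theorem~\ref{thm:virtual} instead. We conclude as in \cite[Theorem~2.4]{MS26}. An operator $\alpha\in\Sh(\Lambda)$ sends $\sigma_\pi(P_\lambda)$ to $\chi_T(\phi(\alpha)[\Lm_\lambda])$. The $[\Lm_\lambda]$ span $K_0^T(X)$, so by Lemma~\ref{lem:duality} this function vanishes exactly when $\phi(\alpha)=0$.
\end{proof}

\begin{remark}
If the $\Lm_\lambda$ generate the integral $K$-ring, the same family presents that ring modulo torsion as a quotient of $\Z[\Lambda]$. In any polyhedral model the polynomial $\chi(X,\Lm_\lambda)$ has degree $n$, because the class of a point is a polynomial in the classes $c_1(\Lm_\lambda)$. Hence $d\ge n$.
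\end{remark}

\subsection{Structure sheaves and faces}

Following~\cite{MS26}, we say that a class in $K_0^T(X)$ is \emph{represented by the face} $P^\xi$ if, as a shift operator, it sends the function $\sigma_\pi(P_\lambda)$ to $\sigma_\pi(P_\lambda^\xi)$. For the class $[\Om_Z]$ this means that $\chi_T(Z,\Lm_\lambda)=\sigma_\pi(P^\xi_\lambda)$ for all $\lambda$, which forces $\chi(\Om_Z)=1$.

\begin{theorem}\label{thm:faces}
Suppose that $K_0^T(X)$ has a polyhedral model. Let $Z_1,\dots,Z_m\subset X$ be $T$-stable closed subvarieties with rational singularities and $\chi(\Om_{Z_i})=1$. Then there is a polyhedral model, with the same $\Lambda$ and possibly larger $d$, in which each $[\Om_{Z_i}]$ is represented by a face.
\end{theorem}

\begin{proof}
Let $P$ be the given family in $\R^d$, and let $\iota\colon N\to\Z^d$ be the transpose of its projection. Give the $2d$ rays of the fan of $(\PP^1)^d$ distinct colours. Call this colouring $a=(a^+,a^-)$, and let $h$ be its polynomial. Put $\Psi_\lambda(u,a^+,a^-)=P_\lambda(\iota u+a^+-a^-)$. Then $\Psi_\lambda[a](u,z)=P_\lambda(\iota u+z)$, so $\sigma_\pi(\Psi_\lambda[a])=\chi_T(X,\Lm_\lambda)$.

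By Theorem~\ref{thm:euler}, the function $\chi_T(Z_i,\Lm_\lambda)$ is computed by a family $R^i$ in some $\R^{e}$ with $e\ge1$. Let $\iota_i\colon N\to\Z^e$ be the transpose of its projection. Introduce $e+1$ new colours, with coordinates $a^i=(a^i_0,\dots,a^i_e)$, and put
\[
w(a^i)=(a^i_1-a^i_0,\dots,a^i_e-a^i_0),\qquad \vartheta^i_\lambda(u,a^i)=R^i_\lambda\bigl(\iota_iu+w(a^i)\bigr)-\Psi_\lambda(u,0).
\]
For $\lambda$ in a basis of $\Lambda$, define $\Theta^i_\lambda=\max(-a^i_0,\min(\vartheta^i_\lambda,a^i_0))$, and extend linearly in $\lambda$. Then $\Theta^i_\lambda$ vanishes where $a^i=0$. It equals $\vartheta^i_\lambda$ near the point $(0,\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$, because $\vartheta^i_\lambda(0,\mathbf 1)=0$. Put $\widetilde\Psi_\lambda=\Psi_\lambda+\sum_i\Theta^i_\lambda$.

For each $i$, apply Lemma~\ref{lem:complete} to an orthant whose rays carry the corresponding new colours, and let $g_i$ be the contribution of the resulting local colouring. By Proposition~\ref{prop:colour}, the polynomial $h-1-\sum g_i$ is a sum of contributions of further local colourings. Combine all these colourings as in Lemma~\ref{lem:sum}. We get a colouring $\tilde a$ whose polynomial is $h$, independent of the new variables. The colouring $a$, in which the new colours are unused, has the same polynomial. By Lemma~\ref{lem:transfer}, the family $\widetilde P_\lambda=\widetilde\Psi_\lambda[\tilde a]$ therefore satisfies
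\[
\sigma_\pi(\widetilde P_\lambda)=\sigma_\pi(\widetilde\Psi_\lambda[a])=\sigma_\pi(\Psi_\lambda[a])=\chi_T(X,\Lm_\lambda).
\]

By construction there is a point $z_i$ near which $a^i$ is a surjective map of lattices with $a^i(z_i)=\mathbf 1$, and all other components of $\tilde a$ vanish. Near $\xi_i=(0,z_i)$ we thus have $\widetilde P_\lambda=R^i_\lambda\circ q$, where $q(u,z)=\iota_iu+w(a^i(z))$ is a surjective map of lattices with $q(\xi_i)=0$. Hence $\widetilde P_\lambda^{\xi_i}=R^i_\lambda\circ q$. Since $q$ restricts to $\iota_i$ on $N$, we get $\sigma_\pi(\widetilde P_\lambda^{\xi_i})=\chi_T(Z_i,\Lm_\lambda)$.
\end{proof}

For example, the Schubert and Richardson varieties in a full flag variety of any type satisfy the hypotheses~\cite{Bri05}. So all of them are represented by faces of one family.

\subsection{Convex models}

\begin{theorem}\label{thm:convexK}
Let $X$ be a smooth projective variety of dimension $n\ge2$, let $\Lambda\subset\Pic(X)$ be a lattice containing no nonzero numerically trivial class, and let $\lambda_0\in\Lambda$ be ample.
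\begin{enumerate}
\item[(i)] We have $\chi(X,\Lm_\lambda^{\otimes k})=\Ehr(P_\lambda)$ for some $k\ge1$ and some linear family in $\R^n$ that is convex near $\lambda_0$ if and only if $\chi(\Om_X)=1$ and $K_X\cdot\lambda_0^{n-1}<0$.
\item[(ii)] If the $\Lm_\lambda$ generate $K_0(X)$, then $\lambda\mapsto[\Lm_\lambda]$ induces an isomorphism $\Sh(\Lambda)/\Ann(\Ehr(P_\lambda))\simeq K_0(X)$ for a linear family in $\R^n$ that is convex near $\lambda_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $f(\lambda)=\chi(X,\Lm_\lambda)$, Riemann--Roch gives $f_n=\lambda^n/n!$ and $f_{n-1}=-K_X\cdot\lambda^{n-1}/(2(n-1)!)$. By the Hodge index theorem, the Hessian of $f_n$ at $\lambda_0$ is nondegenerate with exactly one positive eigenvalue. So~(i) follows from Theorem~\ref{thm:convex}.

For~(ii), apply that theorem to $f(\lambda)=\lambda^n/n!+\lambda_0\cdot\lambda^{n-1}/(n-1)!+1$. We obtain a family with
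\[
\Ehr(P_\lambda)=\int_X\bigl(k^n+k^{n-1}\lambda_0+[\mathrm{pt}]\bigr)\,e^{\lambda}=\chi(X,\gamma\,[\Lm_\lambda]),
\]
where $\gamma\in K_0(X)$ is determined by Riemann--Roch. It has rank $k^n$, so it is a unit. By Lemma~\ref{lem:duality}, the annihilator of this function is the kernel of $\Sh(\Lambda)\to K_0(X)$.
\end{proof}

\section{Examples: the limits of convexity}\label{sec:examples}

We end with three examples showing that the restrictions on convexity in our theorems cannot be dropped.

\begin{example}
Let $E$ be an Enriques surface. Its group of zero-cycles is $\Z$~\cite{BKL76}, so $K_0(E)$ is generated by finitely many line bundles and has a polyhedral model. However, $\chi(E,\Lm_\lambda)=1+\lambda^2/2$ has no linear term. So in no polyhedral model is $P_\lambda$ convex for an ample $\lambda$, and the unit $\gamma$ in the last proof is needed.

Now let $\C^*$ act on $X=E\times\PP^1$ through the second factor. Theorem~\ref{thm:convexK}(i) applies to every ample class on $X$, but its equivariant version fails. Indeed, the face of a convex $P_\lambda$ lying over an endpoint of the weight segment would have the Hilbert polynomial of an ample bundle on $E$ as its Ehrhart polynomial.
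\end{example}

\begin{example}
A smooth sextic $X\subset\PP(1,1,1,2,3)$ is a Fano threefold with $\chi(X,\Om(1))=3$. A three-dimensional lattice polytope has at least four lattice points. So one cannot take $k=1$ in Theorem~\ref{thm:convexK}(i).
\end{example}

\begin{example}
Let $X$ be the blow-up of $\PP^2$ at five general points, with hyperplane class $H$ and exceptional curves $E_i$, and let $\Lambda=\Pic(X)$. We claim that no family as in Theorem~\ref{thm:convexK}(ii) is convex on the whole ample cone. The obstruction is the Pl\"ucker-type inequality for mixed areas, see~\cite{AS23}.

By Lemma~\ref{lem:duality}, the Ehrhart polynomial of such a family is $\chi(X,\gamma[\Lm_\lambda])$ for a unit $\gamma$. So its area form is a nonzero multiple of the intersection form. The classes
\[
C_1=H-E_1,\qquad C_2=-K_X-C_1,\qquad C_3=H-E_2,\qquad C_4=-K_X-C_3
\]
are nef and have square zero. Convexity passes to the nef cone, so the $P_{C_i}$ are segments, with edge vectors $v_i$ such that $d_{ij}=|\det(v_i,v_j)|$ is proportional to $C_i\cdot C_j$. The Pl\"ucker relation gives $d_{12}d_{34}\le d_{13}d_{24}+d_{14}d_{23}$. But $C_1\cdot C_2=C_3\cdot C_4=2$, and the other four products equal $1$. This would give $4\le2$, which proves the claim.
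\end{example}

\end{document}
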